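# THE CAPACITY CRITERIA FOR THE ISING MODEL ON TREES: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Pemantle and Peres showed that the boundary of a tree keeps its influence on the Ising spin at the root exactly when a capacity is positive. This is an $L^3$ capacity for plus boundary conditions, and an $L^2$ capacity for free and spin-glass boundary conditions. We derive all three criteria from one induction, in which adding an edge is an identity and only the joining of two trees requires an estimate. For the plus boundary, that estimate is the convexity of one explicit function and the concavity of another. For the other two boundaries, it comes from Bernoulli's inequality. The resulting bounds have absolute constants and hold for arbitrary positive interaction strengths.

**1. Introduction.** Let $T$ be a locally finite tree with root $o$. Write $|v|$ for the depth of a vertex $v$, write $v\to w$ when $w$ is a child of $v$, and write $w\le v$ when $w$ lies on the path from $o$ to $v$. Each edge is named after its endpoint farther from the root. Fix an inverse temperature $\beta>0$ and interaction strengths $J_v\in(0,\infty)$, and put
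$$\theta_v=\tanh(\beta J_v),\qquad R_v=\prod_{o<w\le v}\theta_w^{-1}.$$
When $T$ is finite, the free Ising measure $\mathbf P$ gives $\eta\in\{\pm1\}^{V(T)}$ a probability proportional to $\prod_{v\to w}\exp(\beta J_w\eta(v)\eta(w))$. Equivalently,
$$\mathbf P(\eta)=\frac12\prod_{v\to w}\frac{1+\theta_w\eta(v)\eta(w)}2. \tag{1.1}$$
Thus $\mathbf P$ is a Markov chain indexed by $T$. On an infinite tree, the same chain is the free Gibbs measure.

The boundary $\partial T$ of a finite tree is its set of childless vertices. For $\xi\in\{\pm1\}^{\partial T}$, define the *magnetization*
$$M_T(\xi)=\mathbf E\big[\eta(o)\,\big|\,\eta|_{\partial T}=\xi\big].$$
The three boundary conditions are three ways to choose $\xi$. The *plus* boundary is $\xi\equiv+1$. The *free* boundary has the law $P_T$ of $\eta|_{\partial T}$ under $\mathbf P$. The *spin-glass* boundary is uniformly distributed. In each case, the conditional probability of a plus at the root is $(1+M_T(\xi))/2$. The problem is to decide when $M_T$ tends to zero as the tree grows.

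**2. Main results.** A *flow* is a nonnegative function $\mu$ on the edges such that $\mu(v)=\sum_{v\to w}\mu(w)$ at every $v\ne o$ that has children. Its mass is $|\mu|=\sum_{o\to w}\mu(w)$, and it is a *unit flow* if $|\mu|=1$. Throughout, $p\in\{2,3\}$ and $s=p-1$. The capacity for resistances $r=(r_v)$ is
$$\operatorname{cap}_p(T;r)=\sup\Big\{|\mu|:\ \sum_{v\in\pi}(\mu(v)r_v)^s\le1\text{ for all }\pi\Big\},$$
where $\pi$ ranges over the maximal paths from the root, viewed as sets of edges. Infinite trees are assumed to have no childless vertices, and $T^{(N)}$ is the subtree of vertices of depth at most $N$.

The following statement comprises the three main theorems (2.1, 2.2 and 2.5) of Pemantle and Peres (2010). Their further assumption $\inf_vJ_v>0$ will not be needed.

THEOREM 2.1 (Pemantle and Peres). *Let $T$ be infinite, with $\sup_vJ_v<\infty$.*

(a) *With plus boundary conditions on $T^{(N)}$, the probability that $\eta(o)=+1$ decreases to $1/2$ if and only if $\operatorname{cap}_3(T;R)=0$.*

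(b) *The free Gibbs measure is extremal if and only if $\operatorname{cap}_2(T;R^2)=0$.*

(c) *With spin-glass boundary conditions on $T^{(N)}$, the conditional probability that $\eta(o)=+1$, given the boundary, tends to $1/2$ in law if and only if $\operatorname{cap}_2(T;R^2)=0$.*

*Estimates on finite trees.* We deduce this from a quantitative statement. For any tree, set
$$\rho_p(T)=\inf_{|\mu|=1}\ \sup_\pi\ \sum_{v\in\pi}(1-\theta_v^2)R_v^2\,\mu(v)^s,\qquad \gamma_p(T)=(1+\rho_p(T))^{-1/s}, \tag{2.1}$$
with $\rho_p=0$ for the one-vertex tree. If the factors $1-\theta_v^2$ were deleted, then by scaling the flows, $\rho_3$ would become $\operatorname{cap}_3(T;R)^{-2}$ and $\rho_2$ would become $\operatorname{cap}_2(T;R^2)^{-1}$.

THEOREM 2.2. *Let $T$ be a finite tree with arbitrary positive interaction strengths. Let $m(T)$ be the value of $M_T$ at the plus boundary. Let $q(T)$ be the mean of $M_T^2$ under either the free or the spin-glass boundary law. Then*
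$$\gamma_3(T)\le m(T)\le\sqrt{3/2}\;\gamma_3(T), \tag{2.2}$$
$$\tfrac18\,\gamma_2(T)\le q(T)\le2\,\gamma_2(T). \tag{2.3}$$

For spherically symmetric trees the criterion becomes a series test.

COROLLARY 2.3. *Let $T$ be infinite, with $|T_n|$ vertices at depth $n$. Suppose that the degree of $v$ and the bias $\theta_v=\theta_{|v|}$ depend only on $|v|$. Then the Gibbs measure is unique if and only if*
$$\sum_{n\ge1}\frac{1-\theta_n^2}{(\theta_1\cdots\theta_n|T_n|)^2}=\infty.$$
*In particular, if $\theta_n\equiv\theta$ and $|T_n|\asymp\theta^{-n}n^\alpha$, then uniqueness holds exactly when $\alpha\le1/2$.*

*Earlier work.* On general trees, the critical temperature was found by Lyons (1989) for the plus boundary, and by Ioffe (1996) and Evans et al. (2000) for the free boundary. Chayes et al. (1986) treated the spin-glass on regular trees through the recursion for the magnetization.

Pemantle and Peres (2010) settled the critical cases using the log-likelihood ratio, which is additive at a vertex and nonlinear along an edge. They bound the edge map by Taylor expansion and compactness. Their free case also needs a change of measure and a correlation inequality. Their spin-glass case rests on five lemmas that propagate and exploit a fourth-moment bound. Ayuso Ventura and Berger (2024) give a brief proof of their comparison theorem, taking the bounds on the edge map as a hypothesis.

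Several ingredients below are borrowed.

- Comparing a recursion inductively with the series and parallel laws for $\operatorname{cap}_p$ is the idea of Pemantle and Peres.
- The two tree operations and Lemma 4.1 appear in Borgs et al. (2006). For the free boundary, so does the upper bound of Lemma 5.1.
- For $p=2$, the normalization (2.1) is that of Lyons (1992) for percolation, used also by Marchal (1998) and Evans et al. (2000).

The free case of (2.3) can in fact be assembled from the literature. The inequality of Borgs et al. bounds $q$ by a percolation probability [see also Abbe and Boix (2018)], Lyons (1992) bounds that probability by $2\gamma_2$, and Evans et al. supply a lower bound. We do not rely on any of these results.

*The method.* Adding an edge multiplies $m$ and $\gamma_3$ by the same factor, and likewise $q$ and $\gamma_2$. Only the joining of two trees remains to be estimated, and no interaction strength enters that step. This removes the expansions and the uniformity arguments. Moreover, the estimates for $q$ at a join involve only second moments, so the fourth-moment argument disappears and the free and spin-glass cases become one computation.

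Section 3 sets up the induction. Sections 4 and 5 prove (2.2) and (2.3), and Section 6 passes to infinite trees.

**3. Tree operations and capacity.** Let $\bullet$ denote the one-vertex tree. For $\theta\in(0,1)$, the *extension* $\theta T$ is obtained by attaching a new root to the root of $T$ by an edge of bias $\theta$. If $T_1$ and $T_2$ each have at least one edge, their *join* $T_1\vee T_2$ is obtained by identifying their roots. Every finite tree other than $\bullet$ is an extension or a join of trees with fewer edges.

Define
$$\phi_p(t)=\frac{t}{(1-t^s)^{1/s}}\quad(0\le t<1),\qquad \phi_p(t)=\infty\quad(t\ge1).$$

LEMMA 3.1. *Let $f$ be a nonnegative function on finite trees with $f(\bullet)=1$ and $f(\theta T)=\theta^{2/s}f(T)$. If $0<\lambda\le1$ and every join satisfies*
$$\phi_p(\lambda f(T_1\vee T_2))\le\phi_p(\lambda f(T_1))+\phi_p(\lambda f(T_2)), \tag{3.1}$$
*then $\lambda f\le\gamma_p$. If $\lambda\ge1$ and every join satisfies the reverse of (3.1), then $\lambda f\ge\gamma_p$.*

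PROOF. A unit flow on $\theta T$ equals 1 on the new edge and continues as a unit flow on $T$. In (2.1), the new edge contributes $\theta^{-2}-1$, and each old term is multiplied by $\theta^{-2}$. Hence $1+\rho_p(\theta T)=\theta^{-2}(1+\rho_p(T))$, that is,
$$\gamma_p(\theta T)=\theta^{2/s}\gamma_p(T).$$
Next, $\phi_p(\gamma_p)=\rho_p^{-1/s}$ is the largest mass of a flow for which all the path sums in (2.1) are at most 1. On a join, this condition constrains the two parts separately. Therefore
$$\phi_p(\gamma_p(T_1\vee T_2))=\phi_p(\gamma_p(T_1))+\phi_p(\gamma_p(T_2)).$$

Now induct on the number of edges. The inequality $\lambda f\le\gamma_p$ holds at $\bullet$, and an extension multiplies both sides by the same factor. If it holds for $T_1$ and $T_2$, then (3.1) and the last display give $\phi_p(\lambda f)\le\phi_p(\gamma_p)$ on the join. There $\gamma_p<1$, and $\phi_p$ is strictly increasing on $[0,1]$, so $\lambda f\le\gamma_p$. Reversing the comparisons proves the second assertion. □

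**4. Plus boundary conditions.** We first record how the two operations act on the Ising model. Spin reversal shows that $M_T$ is odd in $\xi$ and $P_T$ is even. If $T$ has an edge, then $o\notin\partial T$, and so $|M_T|<1$.

LEMMA 4.1. *We have $M_\bullet(\xi)=\xi$, $M_{\theta T}=\theta M_T$ and $P_{\theta T}=P_T$. For a join, write $M_i$ and $P_i$ for $M_{T_i}$ and $P_{T_i}$ evaluated at $\xi|_{\partial T_i}$. Then*
$$M_{T_1\vee T_2}=\frac{M_1+M_2}{1+M_1M_2},\qquad P_{T_1\vee T_2}=(1+M_1M_2)P_1P_2.$$

PROOF. The claim for $\bullet$ is immediate. By Bayes' rule,
$$\mathbf P\big(\eta|_{\partial T}=\xi\,\big|\,\eta(o)=\sigma\big)=P_T(\xi)\,(1+\sigma M_T(\xi)). \tag{4.1}$$
By (1.1), this conditional probability for $\theta T$ equals
$$\sum_{\tau=\pm1}\frac{1+\theta\sigma\tau}2\,P_T\,(1+\tau M_T)=P_T\,(1+\sigma\theta M_T),$$
and for $T_1\vee T_2$ it equals
$$P_1P_2(1+\sigma M_1)(1+\sigma M_2)=P_1P_2\big(1+M_1M_2+\sigma(M_1+M_2)\big).$$
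Compare the coefficients of $1$ and $\sigma$ with those in (4.1). □

PROOF OF (2.2). By Lemma 4.1, $m$ is positive, $m(\bullet)=1$, $m(\theta T)=\theta m(T)$, and $h=\operatorname{artanh}m$ is additive under joins. We apply Lemma 3.1 with $p=3$ and $f=m$.

For $\lambda=1$ we have $\phi_3(\tanh h)=\sinh h$. This is convex on $[0,\infty)$ and vanishes at 0, so it is superadditive. Thus $m\ge\gamma_3$.

For $\lambda=\sqrt{2/3}$, put $u=\sinh^2h$. Then
$$G(h):=\phi_3(\lambda\tanh h)=\frac{\sqrt2\,\sinh h}{\sqrt{3+\sinh^2h}},\qquad G'(h)=\sqrt{\frac{18(1+u)}{(3+u)^3}}.$$
The derivative of $(1+u)/(3+u)^3$ is $-2u/(3+u)^4\le0$. So $G$ is concave on $[0,\infty)$ with $G(0)=0$, and is therefore subadditive. Thus $\sqrt{2/3}\,m\le\gamma_3$. □

**5. Free and spin-glass boundary conditions.** Fix one of the two boundary laws. Put $k=1$ in the free case and $k=2$ in the spin-glass case. In both cases, Lemma 4.1 gives $q(\bullet)=1$ and $q(\theta T)=\theta^2q(T)$.

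LEMMA 5.1. *If $x=q(T_1)$, $y=q(T_2)$ and $z=q(T_1\vee T_2)$, then*
$$\max\Big\{x+y-4xy,\ \frac{x+y}4\Big\}\le z\le x+y-xy.$$

PROOF. Sample the boundaries of $T_1$ and $T_2$ independently, and let $A$ and $B$ be the two magnetizations. These are independent symmetric variables in $(-1,1)$, with $\mathbf EA^2=x$ and $\mathbf EB^2=y$. By Lemma 4.1, the boundary law of the join has density $(1+AB)^{2-k}$ with respect to this product law, and its magnetization is $(A+B)/(1+AB)$. Hence
$$z=\mathbf E\,\frac{(A+B)^2}{(1+AB)^k},\qquad 1-z=\mathbf E\,\frac{(1-A^2)(1-B^2)}{(1+AB)^k}.$$
Since $(1+AB)^k\le4$, the first formula gives $z\ge(x+y)/4$. Now insert Bernoulli's inequality $(1+AB)^{-k}\ge1-kAB$ into both formulas. Every term that is odd in $A$ has mean zero, which leaves
$$z\ge x+y-2kxy,\qquad 1-z\ge(1-x)(1-y).\qquad\square$$

PROOF OF (2.3). We apply Lemma 3.1 with $p=2$ and $f=q$, so that $\phi_2(t)=t/(1-t)$ for $t<1$. Keep the notation of Lemma 5.1.

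For $\lambda=1/2$, the upper bound on $z$ gives
$$\frac z{2-z}\le\frac{x+y-xy}{2-x-y+xy}\le\frac{x+y-xy}{2-x-y+xy/2}=\frac x{2-x}+\frac y{2-y}.$$
This is (3.1), so $q\le2\gamma_2$.

For $\lambda=8$, we need $\phi_2(8z)\ge\phi_2(8x)+\phi_2(8y)$. We may assume $z<1/8$, since otherwise the left side is infinite. Then $S:=x+y\le4z<1/2$. Hence $z\ge S-S^2\ge S/2$, and so $S<1/4$. The numbers $X=1-8x$ and $Y=1-8y$ thus have a positive sum, and
$$XY=1-8(x+y-8xy)\ge1-8z>0.$$
So both lie in $(0,1]$, and
$$\phi_2(8z)\ge\frac1{XY}-1\ge\Big(\frac1X-1\Big)+\Big(\frac1Y-1\Big)=\phi_2(8x)+\phi_2(8y).$$
Thus $8q\ge\gamma_2$, which completes the proof of Theorem 2.2. □

**6. Infinite trees.** The remaining steps are standard, and we include them for completeness. For an infinite tree,
$$\rho_p(T^{(N)})\uparrow\rho_p(T). \tag{6.1}$$
Indeed, restricting a unit flow to fewer levels can only decrease its path sums. Conversely, take unit flows on the trees $T^{(N)}$ with all path sums at most $K$. Their values lie in $[0,1]$, so a subsequence converges on every edge. By local finiteness the limit is a unit flow on $T$, and its path sums are at most $K$.

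Theorem 2.2 and (6.1) give, for arbitrary interaction strengths,
$$m(T^{(N)})\to0\iff\rho_3(T)=\infty,\qquad q(T^{(N)})\to0\iff\rho_2(T)=\infty. \tag{6.2}$$

PROOF OF THEOREM 2.1. Since $\sup_vJ_v<\infty$, the factors $1-\theta_v^2$ in (2.1) lie between a positive constant and 1. The two conditions in (6.2) are therefore equivalent to $\operatorname{cap}_3(T;R)=0$ and $\operatorname{cap}_2(T;R^2)=0$, respectively.

The rules for $M$ in Lemma 4.1 are increasing in each argument. Passing from $T^{(N)}$ to $T^{(N+1)}$ replaces the inputs 1 at depth $N$ by smaller numbers, so $m(T^{(N)})$ decreases. This proves (a). Since $|M|\le1$, the magnetization tends to zero in law exactly when $q(T^{(N)})\to0$. This proves (c).

For (b), we use the fact that a Gibbs measure is extremal if and only if its tail $\sigma$-field is trivial [Georgii (1988), Theorem 7.7]. Let $\mathcal G_N$ be generated by the spins at depth at least $N$. Let $T(v)$ be the tree formed by $v$ and its descendants, and let $M_{v,N}$ be the magnetization of $T(v)\cap T^{(N)}$, evaluated at the spins at depth $N$. By the Markov property and (4.1), for $n<N$ the conditional law given $\mathcal G_N$ of the configuration $\zeta$ on $T^{(n)}$ is proportional to
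$$\mathbf P\big(\eta|_{T^{(n)}}=\zeta\big)\prod_{|v|=n}\big(1+\zeta(v)M_{v,N}\big). \tag{6.3}$$

If the tail is trivial, then $M_{o,N}=\mathbf E[\eta(o)\mid\mathcal G_N]\to0$ in $L^2$ by reverse martingale convergence. So $\rho_2(T)=\infty$ by (6.2).

Conversely, suppose $\rho_2(T)=\infty$. Then $\rho_2(T(v))=\infty$ for every $v$, because a unit flow on $T(v)$ with bounded path sums would extend to one on $T$ along the path from $o$ to $v$. The spins on $T(v)$ have the free law of that tree, so (6.2) gives $M_{v,N}\to0$ in probability. By (6.3), $\mathbf P(E\mid\mathcal G_N)\to\mathbf P(E)$ in probability for every cylinder event $E$. The tail is thus independent of all cylinder events, and is therefore trivial. □

PROOF OF COROLLARY 2.3. On any infinite tree, uniqueness is equivalent to $\rho_3(T)=\infty$. Indeed, if $\rho_3(T)<\infty$, then any limit point of the plus measures has positive mean spin at $o$, so it differs from its spin reversal. If $\rho_3(T)=\infty$, then as above $\rho_3(T(v))=\infty$ for all $v$. Monotonicity and oddness then give $|M_{v,N}|\le m(T(v)\cap T^{(N)})\to0$. Every Gibbs measure has the conditional laws (6.3), so every Gibbs measure equals $\mathbf P$.

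Under spherical symmetry, every unit flow satisfies $\mu(v)\ge1/|T_{|v|}|$ along the path that always moves to a child of largest flow. The equally splitting flow attains equality everywhere. Hence $\rho_3(T)$ is the series in the statement. □

**7. Concluding remarks.** Pemantle and Peres (2010, end of Section 4) show by subdividing edges that the criterion in Theorem 2.1(a) can fail when $J_v$ is unbounded. By (6.2), the factors $1-\theta_v^2$ repair this, and give criteria for all three boundary conditions with no bounds on the interactions.

Both constants in (2.2) are optimal. The lower bound is attained on a path. For the upper bound, take the $b$-ary tree with $b\ge2$ and $\theta=1/b$, where $\rho_3(T^{(N)})=N(1-\theta^2)$. The numbers $h_N=\operatorname{artanh}m(T^{(N)})$ tend to zero and satisfy
$$h_{N+1}=b\operatorname{artanh}(\theta\tanh h_N)=h_N-\tfrac13(1-\theta^2)h_N^3+O(h_N^5).$$
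Hence $h_N^{-2}\sim\frac23N(1-\theta^2)$, and $m/\gamma_3\to\sqrt{3/2}$. We have not tried to optimize the constant $1/8$ in (2.3).
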